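\documentclass[reqno]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbf{Z}}
\newcommand\C{\mathbf{C}}
\newcommand\kk{\mathbf{k}}
\newcommand\V{\mathbf{V}}
\newcommand\one{\mathbf{1}}
\newcommand\bs{\mathbf{s}}
\newcommand\bt{\mathbf{t}}
\newcommand\ca{\mathcal}
\newcommand\eps{\varepsilon}
\newcommand\ch[1]{\langle#1\rangle}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\RHom{RHom}
\DeclareMathOperator\REnd{REnd}
\DeclareMathOperator\Ind{Ind}

\begin{document}

\title[Equivariant cohomology at torsion primes]{An algebraic model for
equivariant cohomology at torsion primes}
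\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{55N91 (55R40, 57T10, 14M15, 20C08)}
\keywords{Equivariant cohomology, classifying spaces, divided differences,
Soergel bimodules, total positivity}

\begin{abstract}
Let $G$ be a compact connected Lie group with maximal torus $T$.  Away from
the torsion primes of $G$, divided difference operators cut out
$G$-equivariant cohomology inside $T$-equivariant cohomology.  We give a
replacement for this description which holds at all primes.  From the root
datum we build an explicit differential graded ring, and we prove that it is
quasi-isomorphic to the Pontryagin ring of integral chains on $G$.  This
yields a uniform complex computing the ring $H^*(BG;\Z)$.  It also yields a
differential graded version of Demazure's algebra, whose derived invariants
in the $T$-equivariant cochains of any $G$-space, with any coefficients, are
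the $G$-equivariant cochains.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let a compact connected Lie group $G$ act on a space $X$, let $T$ be a maximal
torus, and let $\kk$ be a commutative ring.  If the torsion index of $G$ is a
unit in $\kk$, the passage from $T$ to $G$ in equivariant cohomology is
governed by algebra attached to the root datum.  Demazure's ring of divided
difference operators \cite{demazure} acts on $H_T^*(X;\kk)$, and Holm and
Sjamaar \cite{holm-sjamaar} proved that $H_G^*(X;\kk)$ is the subring of
invariants.  At a torsion prime this fails even when $X$ is a point.  The map
$H^*(BG;\Z)\to H^*(BT;\Z)$ has a kernel, and Feshbach \cite{feshbach} found
that it can miss some invariants.  What is known about $H^*(BG)$ at these
primes has mostly been obtained one family of groups at a time.

The purpose of this paper is to supply the algebra that governs all primes at
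once.  It is made from the multiplicative divided differences
$(1-s)/(1-e^{\check\alpha})$, which act on the group ring of the
\emph{cocharacter} lattice.  These operators define a monoidal category of
bimodules, and the closed strings of morphisms in this category form a
differential graded ring $A$.  Our main result, Theorem \ref{theorem;model},
says that $A$ is quasi-isomorphic to the ring of singular chains $C_*(G;\Z)$.
There is no hypothesis on $G$ and no case analysis in the proof.  Corollary
\ref{corollary;bg} then gives an explicit cochain algebra with cohomology
$H^*(BG;\kk)$.  Our second result, Theorem \ref{theorem;abelian}, removes the
condition on $\kk$ from the theorem of Holm and Sjamaar.  The ring $A$
determines a differential graded lift of Demazure's algebra, this lift acts on
$C_T^*(X;\kk)$, and its derived invariants are $C_G^*(X;\kk)$.

The cohomology ring of $G$ itself has been described by Schubert calculus,
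notably by Kac \cite{kac} and by Duan and Zhao \cite{duan-zhao}.  To reach
$BG$ one needs the Pontryagin product on the level of chains.  Franz
\cite{franz} obtained small integral models when $H_*(G;\kk)$ is an exterior
algebra on odd generators.  We know of no earlier model of the chain algebra in
terms of the root datum that covers the torsion primes.  Ours is explicit but
large, and we do not extract from it closed formulas for rings such as
$H^*(BE_8;\mathbf{F}_2)$.

The proof resolves the dualizing complex of the complexified group by tilting
sheaves and takes compactly supported cohomology.  It rests on Soergel's
method \cite{soergel} of describing such sheaves by bimodules, in the
monodromic form due to Bezrukavnikov and Yun \cite{bezrukavnikov-yun}.  The
multiplicative version that we need, Theorem \ref{theorem;soergel}, was proved
for groups with connected centre by Taylor \cite{taylor} over fields and by
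Eberhardt and Eteve \cite{eberhardt-eteve} over the integers.  We need it for
all root data and include a proof.  The sheaves of Section
\ref{section;sheaves} and the outline of the argument are theirs.  The
difference is that we replace vanishing cycles by Lusztig's totally
nonnegative monoid \cite{lusztig}, which makes the monoidal structure visible.
Bar resolutions by Bott--Samelson type objects occur in Hogancamp's work on
categorical idempotents \cite{hogancamp}.  The deduction of Theorem
\ref{theorem;abelian} from Theorem \ref{theorem;model} is derived Morita
theory in the style of Dwyer and Greenlees \cite{dwyer-greenlees}.

\section{Multiplicative divided differences and the model}
\label{section;model}

\subsection*{Bott--Samelson bimodules}

In all that follows $G$ is a compact connected Lie group, $T$ is a maximal
torus, $W$ is the Weyl group and $\kk$ is a commutative ring.  We fix a basis
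of the root system and let $\Sigma\subseteq W$ be the set of simple
reflections.  For $I\subseteq\Sigma$ we let $G_I\supseteq T$ be the
corresponding standard Levi subgroup, so that $G_\emptyset=T$.

Let $\Lambda=\pi_1(T)$ be the cocharacter lattice, $R=\Z[\Lambda]$ its group
ring and $\eps\colon R\to\Z$ the augmentation.  For $w\in W$ let $R_w$ be the
$R$-bimodule $R$ with right action twisted by $w$.  For $s\in\Sigma$ with
coroot $\check\alpha_s$ put $c_s=1-e^{\check\alpha_s}$ and
\[
B_s=\{\,(a,b)\in R\oplus R_s\mid a\equiv b\bmod c_s\,\}.
\]
As a left module $B_s$ is free on $(1,1)$ and $(0,c_s)$.  It is a subbimodule
of $R\oplus R_s$, and its right action records the multiplicative divided
difference:
\[
(1,1)\,r=r\,(1,1)-\frac{r-s(r)}{c_s}\,(0,c_s).
\]
For a word $\bs=(s_1,\dots,s_n)$ in $\Sigma$ let
$B_\bs=B_{s_1}\otimes_R\dots\otimes_RB_{s_n}$, with $B_\emptyset=R$.  Let
$\ca{B}$ be the category whose objects are the words and in which
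$\ca{B}(\bs,\bt)$ is the group of bimodule maps $B_\bs\to B_\bt$.  This group
consists of matrices over $R$, so it is free abelian.  Concatenation and
$\otimes_R$ make $\ca{B}$ a strict monoidal category.

\begin{lemma}\label{lemma;augmentation}
There is an additive monoidal functor $\eps$ from $\ca{B}$ to abelian groups
which sends the empty word to $\Z$, sends all other words to $0$, and is the
augmentation on $\ca{B}(\emptyset,\emptyset)=R$.
\end{lemma}

We prove this in Section \ref{section;resolution}.  For a morphism $f$ we
regard $\eps(f)$ as an integer, which is $0$ unless the source and the target
of $f$ are both empty.

\subsection*{The ring of closed strings}

Put $A_0=\Z$, and for $n\ge1$ put
\[
A_n=\bigoplus_{\bs_1,\dots,\bs_{n-1}}\ca{B}(\bs_1,\emptyset)\otimes_\Z
\ca{B}(\bs_2,\bs_1)\otimes_\Z\dots\otimes_\Z\ca{B}(\emptyset,\bs_{n-1}).
\]
Thus $A_n$ is spanned by strings $[f_1|\cdots|f_n]$ of composable morphisms
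which begin and end at the empty word.  Define
\begin{align*}
d_0[f_1|\cdots|f_n]&=\eps(f_1)[f_2|\cdots|f_n],\\
d_i[f_1|\cdots|f_n]&=[f_1|\cdots|f_if_{i+1}|\cdots|f_n]\qquad(0<i<n),\\
d_n[f_1|\cdots|f_n]&=\eps(f_n)[f_1|\cdots|f_{n-1}],
\end{align*}
and let the degeneracies insert identity morphisms.  With the product
\[
[f_1|\cdots|f_n]\cdot[g_1|\cdots|g_n]
=[f_1\otimes_Rg_1|\cdots|f_n\otimes_Rg_n]
\]
we obtain a simplicial ring $A_\bullet$.  We let $A=A(G)$ be its chain
complex, with differential $\sum(-1)^id_i$ and the Eilenberg--Zilber shuffle
product.  It is an augmented differential graded (dg) ring, defined by the root
datum alone.  The words in $I\subseteq\Sigma$ give a dg subring $A(G_I)$.  We
write $A_\kk=A\otimes\kk$.

\begin{theorem}\label{theorem;model}
The dg ring $A(G)$ is quasi-isomorphic to the Pontryagin ring $C_*(G;\Z)$ of
singular chains.  More precisely, for each $I\subseteq\Sigma$ the inclusions
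$A(G_I)\to A(G)$ and $C_*(G_I;\Z)\to C_*(G;\Z)$ are joined by a chain of
quasi-isomorphisms of morphisms of dg rings.
\end{theorem}

The proof occupies Sections \ref{section;sheaves}--\ref{section;resolution}.
Both dg rings are free over $\Z$, so the theorem holds with coefficients in any
$\kk$.  It allows us to view the cochains on a $G$-space as an object of the
derived category of $A_\kk$-modules.

\begin{corollary}\label{corollary;bg}
For every $G$ and $\kk$, the cochain algebra $C^*(BG;\kk)$ is
quasi-isomorphic to the $\kk$-valued dual of the bar construction of $A$.  In
particular
\[
H^*(BG;\kk)\cong\Ext^*_{A_\kk}(\kk,\kk)
\]
as graded algebras.  For every $G$-space $X$ we have
\[
C_G^*(X;\kk)\simeq\RHom_{A_\kk}\bigl(\kk,C^*(X;\kk)\bigr).
\]
\end{corollary}

\begin{proof}
With $C_*(G;\kk)$ in place of $A_\kk$ these are the theorems of Eilenberg and
Moore \cite{eilenberg-moore}; see also \cite{fht}.  Both constructions are
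invariant under quasi-isomorphism.
\end{proof}

Concretely, an $n$-cochain is a multilinear $\kk$-valued function of $p$
closed strings of lengths $q_1,\dots,q_p\ge1$, where $p+\sum q_i=n$.  The
coboundary is dual to the face maps within each string and to the shuffling of
neighbouring strings.  The cup product is dual to cutting a list of strings in
two.

\begin{example}
For $G=T$ the only word is the empty one and $A$ is the bar complex of the
group $\Lambda$.  For general $G$, the strings of length $2$ through the empty
word reduce $A_1=R$ to $\Lambda$.  The maps $R\to B_s\to R$ given by
$1\mapsto(c_s,0)$ and $(a,b)\mapsto a$ form a string with boundary $-[c_s]$,
which kills the coroot $\check\alpha_s$.  This is how the presentation of
$\pi_1(G)$ as $\Lambda$ modulo the coroots appears in $H_1(A)$.
\end{example}

\section{Monodromic sheaves}\label{section;sheaves}

\subsection*{Convolution}

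Let $G_\C$ be the complexification of $G$, let $P$ be the Borel subgroup
determined by our basis, and let $P_I\supseteq P$ be the standard parabolic
subgroups.  By a \emph{sheaf} we mean an object of the stable
$\infty$-category of sheaves on $G_\C$ with values in the derived category
$D(\Z)$.  We use the six operations on locally compact spaces as in
\cite{kashiwara-schapira,volpe}.  We write $\Hom$ for maps of degree $0$ up to
homotopy and $\Hom^*$ for maps of all degrees.

Convolution $E*F=m_!(E\boxtimes F)$ along the multiplication map is a monoidal
structure.  Its unit is the skyscraper sheaf $\delta$ at the identity $e$, and
the functor $\Gamma_c$ is monoidal.  For a manifold $Y$ with a map
$f\colon Y\to G_\C$, put $\ch{Y}=f_!\omega_Y$, where $\omega_Y$ is the
dualizing complex.  This is covariant in $Y$, and, compatibly with products,
\begin{equation}\label{equation;chains}
\ch{Y}*\ch{Y'}\cong\ch{Y\times Y'},\qquad\Gamma_c\ch{Y}\cong C_*(Y;\Z).
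\end{equation}
A fibre bundle $Y\to Y'$ over $G_\C$ with contractible fibres induces an
isomorphism $\ch{Y}\cong\ch{Y'}$.

The Bruhat cell $C_w=PwP$ is homeomorphic to $\C^{l(w)}\times P$.  Its
universal cover $\tilde C_w$ is therefore contractible.  It is a homogeneous
space under $\tilde P\times\tilde P$, where $\tilde P$ is the universal
covering group of $P$.  Put
\[
\one=\ch{\tilde P},\qquad\Delta_w=\ch{\tilde C_w}[-l(w)].
\]
Up to a shift, $\Delta_w$ is the extension by zero of the local system on
$C_w$ given by the regular representation of $\pi_1(C_w)\cong\Lambda$.

The map $\delta\to\one$ induces two maps $\one\to\one*\one$.  Both are
isomorphisms, being sections of the isomorphism given by multiplication in
$\tilde P$.  Hence $F\mapsto\one*F$ and $F\mapsto F*\one$ are localization
functors \cite[Proposition 5.2.7.4]{lurie-htt}.  We call their local objects
\emph{left} and \emph{right monodromic}, and we call a sheaf
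\emph{monodromic} if it is both.  Thus
\begin{equation}\label{equation;adjoint}
\Hom^*(\one*E*\one,F)=\Hom^*(E,F)\quad\text{for monodromic $F$,}
\end{equation}
and there are one-sided versions of this identity.

We shall use Lurie's theorem that an algebra without a specified unit which has
a unit up to homotopy is unital in an essentially unique way, and likewise for
morphisms \cite[Theorem 5.4.3.8]{lurie-ha}.  It shows that the monodromic
sheaves form a monoidal $\infty$-category with unit $\one$, on which $\Gamma_c$
is a monoidal functor.

The sheaves $\Delta_w$ are monodromic.  The ring $\End^*(\one)=R$ acts on each
monodromic sheaf from the left and from the right, and
$\End^*(\Delta_w)\cong R_w$ is concentrated in degree $0$.  We identify
$\End(\Delta_w)$ with $R$ through the left action.  If $l(vw)=l(v)+l(w)$, the
map $\tilde C_v\times\tilde C_w\to\tilde C_{vw}$ is a fibre bundle of
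contractible manifolds, so
\begin{equation}\label{equation;lengths}
\Delta_v*\Delta_w\cong\Delta_{vw}.
\end{equation}
For the same reason, if $Y\subseteq C_w$ is a submanifold diffeomorphic to
$\mathbf{R}^{l(w)}$, then a lift $Y\to\tilde C_w$ and an orientation of $Y$
give an isomorphism
\begin{equation}\label{equation;cell}
\one*\Z_Y*\one\cong\Delta_w.
\end{equation}
Here $\Z_Y$ denotes the constant sheaf on $Y$, extended by zero.

\subsection*{Rank one}

Fix a pinning, and let $y_s\colon\C\to G_\C$ be the negative root subgroup
belonging to $s\in\Sigma$.  Let $\zeta_s$ be the constant sheaf on the closed
ray $y_s([0,\infty))$, and put
\[
\Xi_s=\one*\zeta_s*\one.
\]
The open ray $Z_s=y_s((0,\infty))$ lies in $C_s$.  By \eqref{equation;cell},
the triangle $\Z_{Z_s}\to\zeta_s\to\delta$ gives a triangle
\begin{equation}\label{equation;triangle}
\Delta_s\xrightarrow{\ \iota\ }\Xi_s\xrightarrow{\ \pi\ }\one
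\xrightarrow{\ \beta\ }\Delta_s[1].
\end{equation}

\begin{lemma}\label{lemma;geometry}
\begin{enumerate}
\item\label{item;link}
$\Hom^*(\one,\Delta_s[1])$ is concentrated in degree $0$.  It is isomorphic to
$R/(c_s)$ and is generated by $\beta$.
\item\label{item;ray}
$\zeta_s*\Delta_s\cong\zeta_s*\one$ and $\Delta_s*\zeta_s\cong\one*\zeta_s$.
Hence $\Xi_s*\Delta_s\cong\Xi_s\cong\Delta_s*\Xi_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{equation;adjoint} the group in \eqref{item;link} is the costalk of
$\ch{\tilde C_s}$ at $e$.  Near $e$ the group $P_s$ is the product
$y_s(\C)\times P$, and our sheaves are conic in product coordinates.  So the
costalk is the compactly supported cohomology of a small ball $D$ about $e$
\cite[Proposition 3.7.5]{kashiwara-schapira}.  This is the homology of the
preimage of $D$ in $\tilde C_s$.

The set $D\cap C_s$ is homotopy equivalent to a circle $y_s(t)$, $|t|$
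constant.  The identity
\[
\begin{pmatrix}1&0\\t&1\end{pmatrix}
=\begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}0&-t^{-1}\\t&0\end{pmatrix}
\begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}
\]
shows that this circle represents $\pm\check\alpha_s$ in $\pi_1(C_s)$.  Hence
the preimage of $D$ has contractible components, indexed by
$\Lambda/\Z\check\alpha_s$, and its homology is $R/(c_s)$.  Since
$\Gamma_c(D,\zeta_s)=0$, the boundary map $\delta\to\ch{Z_s}$ is a generator of
$H_0(D\cap Z_s)$.  So $\beta$ is, up to sign, the class of a component.  This
proves \eqref{item;link}.

Let $d=\dim_\C P$.  The sheaf $\zeta_s*\Delta_s$ is the direct image with
proper supports, under $(t,g)\mapsto g$, of a local system in degree $-2d-1$ on
\[
\{\,(t,g)\in[0,\infty)\times P_s\mid gP\ne y_s(t)P\,\}.
\]
Put $Y=y_s([0,\infty))P$.  Over a point outside $Y$ the fibre is empty or a
closed ray, so the stalk vanishes.  Over $y_s(x)p\in Y$ the fibre is
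$[0,x)\cup(x,\infty)$.  The half-open intervals contribute nothing, and the
intervals $(x,\infty)$ form a trivial bundle over $Y$.  So $\zeta_s*\Delta_s$
is the extension by zero of a local system in degree $-2d$ on
$Y\cong[0,\infty)\times P$, whose monodromy is the regular representation of
$\pi_1(P)$.  The sheaf $\zeta_s*\one$ has the same description.  The second
isomorphism in \eqref{item;ray} follows by exchanging left and right.
\end{proof}

The rest of the rank one theory is formal.

\begin{lemma}\label{lemma;rank-one}
\begin{enumerate}
\item\label{item;end}
$\End^*(\Xi_s)$ is concentrated in degree $0$ and is isomorphic to $B_s$ as a
bimodule.
\item\label{item;inverse}
$\Delta_s$ has a convolution inverse $\nabla_s$, and there is a triangle
$\one\to\Xi_s\to\nabla_s$.
\item\label{item;dual}
$\Xi_s$ is its own left and right dual.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Hom^*(\Delta_s,\one)=0$, because $\one$ is supported on the closed
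set $P$.  So \eqref{equation;triangle} and Lemma
\ref{lemma;geometry}\eqref{item;link} give
\[
\Hom^*(\Delta_s,\Xi_s)=R\iota,\qquad\Hom^*(\one,\Xi_s)=R\eta,
\qquad\pi\eta=c_s,
\]
for a suitable $\eta$.  Both modules are free of rank one and lie in degree
$0$.  It follows that $\End^*(\Xi_s)$ lies in degree $0$ and is free as a left
module on $\mathrm{id}$ and $\eta\pi$.  Restriction to the two Bruhat cells is
a bimodule map to $\End(\one)\oplus\End(\Delta_s)=R\oplus R_s$.  It sends this
basis to $(1,1)$ and $(c_s,0)$, which proves \eqref{item;end}.

Let $\nabla_s$ be the cone of $\eta$.  Identify $\Xi_s*\Delta_s$ with $\Xi_s$.
Then $\eta*\Delta_s=\iota f$ for some $f\in R$, and $\pi*\Delta_s$ becomes a
map $\rho\colon\Xi_s\to\Delta_s$ with $\rho\iota f=c_s$.  The element
$\rho\iota\in R$ annihilates $\beta$, since $\iota[1]\circ\beta=0$, and so it
is divisible by $c_s$.  As $R$ is a domain, $f$ is a unit.  Therefore
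$\nabla_s*\Delta_s$ is isomorphic to the cone of $\iota$, which is $\one$.  In
the same way $\Delta_s*\nabla_s\cong\one$.  This proves \eqref{item;inverse}.

Finally, $\Xi_s$ is the fibre of the map $\beta$ from $\one$ to the invertible
object $L=\Delta_s[1]$.  It is therefore dualizable.  Its two duals are the
cones of the transposes of $\beta$, namely of $L^{-1}*\beta$ and
$\beta*L^{-1}$.  These cones are $\nabla_s*\Xi_s$ and $\Xi_s*\nabla_s$, and
both are isomorphic to $\Xi_s$ by Lemma \ref{lemma;geometry}\eqref{item;ray}.
\end{proof}

\subsection*{Costandard filtrations}

Let $\nabla_w$ be the inverse of $\Delta_{w^{-1}}$.  By
\eqref{equation;lengths} it is the convolution of the $\nabla_s$ along any
reduced word for $w$.  The map $\Delta_s\to\Xi_s\to\nabla_s$ has its cone
supported on $P$.  Hence $\nabla_w$ is supported on the closure $\bar C_w$ and
agrees with $\Delta_w$ on $C_w$.  If $v\ne w$, then $C_vC_{w^{-1}}$ does not
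meet $P$, so $\Hom^*(\Delta_v*\Delta_{w^{-1}},\one)=0$.  We conclude that
\begin{equation}\label{equation;orthogonal}
\Hom^*(\Delta_v,\nabla_w)=0\quad(v\ne w),\qquad
\Hom^*(\Delta_w,\nabla_w)\cong R_w,
\end{equation}
the latter in degree $0$.

Call a sheaf \emph{good} if it is a finite iterated extension of unshifted
sheaves $\nabla_w$.  For a word $\bs=(s_1,\dots,s_n)$ put
$\Xi_\bs=\Xi_{s_1}*\dots*\Xi_{s_n}$, with $\Xi_\emptyset=\one$.

\begin{lemma}\label{lemma;good}
Each $\Xi_\bs$ is good, and $\Hom^*(\Xi_\bs,\Xi_\bt)$ is concentrated in
degree $0$.
\end{lemma}

\begin{proof}
If $ws>w$, then $\nabla_w*\Xi_s$ is an extension of $\nabla_{ws}$ by
$\nabla_w$.  If $ws<w$, then
$\nabla_w*\Xi_s\cong\nabla_{ws}*\nabla_s*\Xi_s\cong\nabla_{ws}*\Xi_s$, and we
are in the first case.  By induction $\Xi_\bs$ is good.  Lemma
\ref{lemma;rank-one}\eqref{item;dual} gives
\begin{equation}\label{equation;move}
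\Hom^*(\Xi_\bs,\Xi_\bt)\cong\Hom^*(\one,\Xi_\bt*\Xi_{\bs'}),
\end{equation}
where $\bs'$ is $\bs$ read backwards.  Now apply \eqref{equation;orthogonal}
with $v=1$.
\end{proof}

\section{Total positivity}\label{section;positive}

In this section we compute the maps between the sheaves $\Xi_\bs$.  Let $Z$ be
the submonoid of $G_\C$ generated by the $y_s(t)$ with $s\in\Sigma$ and
$t\ge0$.  We need the following theorem of Lusztig \cite[\S2]{lusztig}.  For
every reduced word $(s_1,\dots,s_n)$ for $w$, the map
\[
(t_1,\dots,t_n)\longmapsto y_{s_1}(t_1)\cdots y_{s_n}(t_n)
\]
is a bijection from $(0,\infty)^n$ onto $Z_w=Z\cap C_w$.  This map is an
embedding, because $C_w\cong C_{s_1}\times^P\dots\times^PC_{s_n}$.

The unipotent group generated by the $y_s(\C)$ has a character $\psi$ with
$\psi(y_s(t))=t$.  The set $Z$ is the union of the images of finitely many
closed orthants, on each of which $\psi=\sum t_i$.  So $\psi$ is proper on
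$Z$.  It follows that $Z$ is closed in $G_\C$ and that the multiplication
$Z\times Z\to Z$ is proper.  Hence $\zeta=\Z_Z$ is a coalgebra in the homotopy
category of sheaves, with structure maps
\[
\zeta\longrightarrow m_*\Z_{Z\times Z}=\zeta*\zeta,\qquad
\zeta\longrightarrow\delta.
\]

For a monodromic sheaf $F$ define the graded $R$-bimodule
\[
\V(F)=\Hom^*(\zeta,F).
\]
The coproduct of $\zeta$ gives a natural associative product
$\V(E)\otimes_R\V(F)\to\V(E*F)$.  It is balanced over $R$ because the right
action on $E$ and the left action on $F$ agree on $E*F$.  Its unit is the
composite $\zeta\to\delta\to\one$.

The sheaf $\zeta$ has a finite filtration with quotients $\Z_{Z_v}$.  By
\eqref{equation;adjoint}, \eqref{equation;cell} and
\eqref{equation;orthogonal},
\begin{equation}\label{equation;v-nabla}
\V(\nabla_w)\cong\Hom^*(\Z_{Z_w},\nabla_w)\cong R_w,
\end{equation}
in degree $0$.  We fix a generator $\xi_w$ whose restriction to $C_w$ is given
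by a lift $Z_w\to\tilde C_w$.  It follows from \eqref{equation;v-nabla} that on
good sheaves $\V$ is concentrated in degree $0$ and takes extensions to short
exact sequences.

\begin{lemma}\label{lemma;product}
For every good sheaf $F$ and every $s\in\Sigma$, right multiplication by
$\xi_s$ is a bijection $\V(F)\to\V(F*\nabla_s)$.
\end{lemma}

\begin{proof}
By the five lemma we may take $F=\nabla_w$.

Suppose first that $ws>w$.  The product $\xi_w\xi_s$ factors through
$\Z_{Z\cap\bar C_w}*\zeta_s$.  The part of $\bar C_w\times P_s$ which lies over
$C_{ws}$ is $C_w\times C_s$, and multiplication is a homeomorphism
$Z_w\times Z_s\to Z_{ws}$.  So over $C_{ws}$ the map $\xi_w\xi_s$ is given, up
to sign, by the product of the lifts of $Z_w$ and $Z_s$.  This product is a
lift of $Z_{ws}$.  Hence $\xi_w\xi_s$ generates $\V(\nabla_{ws})$, as required.

Next let $F$ be any monodromic sheaf supported on $P_s$.  Since
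$Z\cap P_s$ is the closed ray, $\V(F)=\Hom^*(\zeta_s*\one,F)$.  Multiplication
by $\xi_s$ is the composite
\[
\Hom^*(\zeta_s*\one,F)\longrightarrow\Hom^*(\zeta_s*\nabla_s,F*\nabla_s)
\xrightarrow{\ \kappa^*\ }\Hom^*(\zeta_s*\one,F*\nabla_s),
\]
where $\kappa\colon\zeta_s*\one\to\zeta_s*\nabla_s$ is adjoint to the map
$\zeta_s\to\zeta_s*\zeta_s\to\zeta_s*\nabla_s$ induced by $\xi_s$.  The first
arrow is bijective because $\nabla_s$ is invertible.  By Lemma
\ref{lemma;geometry}\eqref{item;ray} the source and target of $\kappa$ are
isomorphic, and $\End(\zeta_s*\one)=R$, acting on the right.  So $\kappa$ is an
isomorphism times an element $r\in R$.  Composing $\kappa$ with the map
$\zeta_s*\nabla_s\to\nabla_s$ induced by the counit gives $\xi_s$.  Thus the
generator $\xi_s$ of $\V(\nabla_s)\cong R_s$ is divisible by $r$.  Hence $r$ is
a unit, and multiplication by $\xi_s$ is bijective on $\V(F)$.

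Finally suppose that $w=vs>v$.  Left multiplication by $\xi_v$ is a map
$\V(E)\to\V(\nabla_v*E)$.  It is bijective for $E=\one$, and for $E=\nabla_s$
by the first case.  It is therefore bijective for $E=\Xi_s$, and also for
$E=\nabla_s*\nabla_s$, in view of the triangle
\[
\nabla_s\longrightarrow\Xi_s*\nabla_s\cong\Xi_s\longrightarrow
\nabla_s*\nabla_s.
\]
By associativity, multiplication by $\xi_s$ on $\V(\nabla_w)$ is thereby
identified with multiplication by $\xi_s$ on $\V(\nabla_s)$.  That map is
bijective by the second case.
\end{proof}

\begin{theorem}[cf.\ \cite{eberhardt-eteve,taylor}]\label{theorem;soergel}
The functor $\V$ is a monoidal equivalence from the homotopy category of the
sheaves $\Xi_\bs$ to $\ca{B}$.  It sends $\Xi_\bs$ to $B_\bs$.
\end{theorem}

\begin{proof}
By \eqref{equation;adjoint} and Lemma \ref{lemma;rank-one}\eqref{item;end},
\[
\V(\Xi_s)=\Hom^*(\zeta_s,\Xi_s)=\End^*(\Xi_s)\cong B_s.
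\]
The sequence $0\to R\to\V(\Xi_s)\to\V(\nabla_s)\to0$ splits as a sequence of
left modules, so it stays exact after tensoring with $\V(F)$.  For good $F$,
Lemma \ref{lemma;product} and the five lemma now show that the product
\[
\V(F)\otimes_R\V(\Xi_s)\longrightarrow\V(F*\Xi_s)
\]
is bijective.  By induction $\V(\Xi_\bs)\cong B_\bs$, and $\V$ is monoidal on
these sheaves.

A monoidal functor preserves duals.  By \eqref{equation;move}, full
faithfulness therefore reduces to the bijectivity of
\begin{equation}\label{equation;faithful}
\Hom(\one,F)\longrightarrow\Hom_{R\otimes R}(R,\V(F))
\end{equation}
for good $F$.  For $F=\one$ both sides equal $R$.  For $F=\nabla_w$ with
$w\ne1$ the left side vanishes by \eqref{equation;orthogonal}.  So does the
right side, because $R$ is a domain on which $w$ acts nontrivially.  On
extensions of good sheaves the left side of \eqref{equation;faithful} is exact
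and the right side is left exact.  The general case follows by induction on the
length of a filtration.
\end{proof}

\section{The tilting resolution}\label{section;resolution}

We now prove the results stated in Section \ref{section;model}.  The essential
point is that a closed ray has no compactly supported cohomology.

\begin{proof}[Proof of Lemma \ref{lemma;augmentation}]
By \eqref{equation;chains}, $\Gamma_c(\one)=C_*(\tilde P)\simeq\Z$, and $R$
acts through the augmentation.  Since $\Gamma_c$ is monoidal and
$\Gamma_c(\zeta_s)=0$, we have $\Gamma_c(\Xi_\bs)=0$ for every nonempty word.
So Theorem \ref{theorem;soergel} turns $\Gamma_c$ into the required functor
$\eps$.
\end{proof}

Let $\ca{H}$ be the thick subcategory of monodromic sheaves generated by the
$\Xi_\bs$.  It is closed under convolution.  Let $\omega=\ch{G_\C}$ be the
dualizing complex of $G_\C$.

\begin{lemma}\label{lemma;dualizing}
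The sheaf $\omega$ belongs to $\ca{H}$.
\end{lemma}

\begin{proof}
By \eqref{equation;triangle} and \eqref{equation;lengths}, $\ca{H}$ contains
every $\Delta_w$.  The $R$-module $\Z$ has a finite free resolution, the Koszul
complex, so $\ca{H}$ contains every $\Z_{C_w}$.  Up to a shift, $\omega$ is an
iterated extension of these sheaves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem;model}]
We work in the monoidal $\infty$-category $\Ind\ca{H}$, in which the $\Xi_\bs$
are compact generators.  The functor $\Gamma_c$ extends to a monoidal functor
$\Ind\ca{H}\to D(\Z)$ preserving colimits.  Until the last step of the proof,
algebras and their morphisms are taken without specified units.

The group structure of $G_\C$ makes $\omega$ an algebra, which lies in $\ca{H}$
by Lemma \ref{lemma;dualizing}.  By \eqref{equation;chains}, the algebra
$\Gamma_c(\omega)$ is the Pontryagin algebra
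$C_*(G_\C;\Z)\simeq C_*(G;\Z)$.  By Verdier duality, its augmentation gives
\begin{equation}\label{equation;verdier}
\RHom(E,\omega)\simeq\RHom(\Gamma_cE,\Z)
\end{equation}
for $E$ in $\ca{H}$, and hence for $E$ in $\Ind\ca{H}$.  So $\omega$ is the
value at $\Z$ of the right adjoint of the monoidal functor $\Gamma_c$, and this
identification respects the algebra structures.  Consequently, for an algebra
$E$, the space of algebra maps $E\to\omega$ is equivalent to the space of
algebra maps $\Gamma_cE\to\Z$.

Let $\ca{T}\subseteq\Ind\ca{H}$ be the full subcategory of direct sums of
sheaves $\Xi_\bs$.  It is closed under convolution.  By compactness and Lemma
\ref{lemma;good} its mapping spaces are discrete.  So $\ca{T}$ is an ordinary
monoidal category, and by Theorem \ref{theorem;soergel} it is the category of
formal direct sums of objects of $\ca{B}$.  A simplicial algebra in $\ca{T}$
can therefore be specified by formulas, with no higher coherences to check.
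Define $Q_0=\one$ and
\[
Q_n=\bigoplus_{\bs_1,\dots,\bs_n}\ca{B}(\bs_1,\emptyset)\otimes
\ca{B}(\bs_2,\bs_1)\otimes\dots\otimes\ca{B}(\bs_n,\bs_{n-1})\otimes
\Xi_{\bs_n}.
\]
This is an object of $\ca{T}$ because the morphism groups are free abelian.
The degeneracies and the faces $d_0,\dots,d_{n-1}$ are defined as for
$A_\bullet$.  The face $d_n$ applies the morphism $f_n$ to $\Xi_{\bs_n}$.  The
product tensors the strings and convolves the sheaves.  Thus $Q_\bullet$ is a
simplicial algebra, and its realization $Q$ is an algebra in $\Ind\ca{H}$.

Applying $\Gamma_c$ kills the summands with $\bs_n\ne\emptyset$, so
$\Gamma_cQ_\bullet=A_\bullet$ as simplicial rings.  The realization of a
simplicial ring in $D(\Z)$ is its chain complex with the shuffle product
\cite{schwede-shipley}.  Hence $\Gamma_cQ\simeq A$ as algebras.  The
augmentation $A\to\Z$ now corresponds to an algebra map
\[
\phi\colon Q\longrightarrow\omega.
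\]

We claim that $\phi$ is an equivalence.  It suffices to test it on the compact
generators $\Xi_\bt$.  The complex $\RHom(\Xi_\bt,Q)$ is the chain complex of
the simplicial abelian group with terms
\[
\bigoplus_{\bs_1,\dots,\bs_n}\ca{B}(\bs_1,\emptyset)\otimes\dots\otimes
\ca{B}(\bs_n,\bs_{n-1})\otimes\ca{B}(\bt,\bs_n).
\]
This is the bar resolution of the functor $\bs\mapsto\Hom(\eps(\bs),\Z)$,
evaluated at $\bt$.  Appending the identity of $\bt$ gives an extra degeneracy.
So the complex is acyclic if $\bt\ne\emptyset$.  If $\bt=\emptyset$ its
homology is $\Z$, generated by the identity of $\one=Q_0$.  By
\eqref{equation;verdier}, $\RHom(\Xi_\bt,\omega)$ is likewise $0$ if
$\bt\ne\emptyset$ and $\Z$ if $\bt=\emptyset$.  In the latter case the
restriction of $\phi$ to $Q_0$ is a generator.  This proves the claim.
Applying $\Gamma_c$, we obtain an equivalence of algebras
$A\simeq C_*(G;\Z)$.

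For $I\subseteq\Sigma$, repeat the construction with words in $I$.  The sheaf
$\ch{P_I}$ lies in the thick subcategory generated by the corresponding
$\Xi_\bs$, and it satisfies \eqref{equation;verdier} for $E$ in that
subcategory.  We obtain an equivalence of algebras $Q^I\to\ch{P_I}$.  The two
composites
\[
Q^I\longrightarrow\ch{P_I}\longrightarrow\omega,\qquad
Q^I\longrightarrow Q\longrightarrow\omega
\]
both correspond to the augmentation of $A(G_I)$, so they are homotopic as
algebra maps.  Since $G_I\to P_I$ is a homotopy equivalence, $\Gamma_c$ turns
this homotopy into an equivalence from the morphism $A(G_I)\to A(G)$ to the
morphism $C_*(G_I;\Z)\to C_*(G;\Z)$.

These two morphisms are unital, so by \cite[Theorem 5.4.3.8]{lurie-ha} they are
equivalent as morphisms of unital algebras.  The $\infty$-category of unital
algebras in $D(\Z)$ is the localization of the category of dg rings at the
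quasi-isomorphisms \cite[Proposition 7.1.4.6]{lurie-ha}.  This completes the
proof.
\end{proof}

\begin{example}
For $G=\mathbf{SU}(2)$ we have $R/(c_s)=\Z$, and the resolution $Q$ is
equivalent to the finite complex
\[
0\longrightarrow R\xrightarrow{\ \eta\ }B_s\xrightarrow{\ (0,c_s)\ }B_s
\xrightarrow{\ \pi\ }R\longrightarrow0.
\]
Indeed, this complex becomes exact under $\Hom(B_s,-)$ and resolves $\Z$ under
$\Hom(R,-)$, and every positive tensor power of $B_s$ is a sum of copies of
$B_s$.  Applying $\eps$ leaves a copy of $\Z$ in each of the degrees $0$ and
$3$, the homology of the three-sphere.
\end{example}

\section{Abelianization with arbitrary coefficients}\label{section;abelian}

Let $S=H^*(BT;\Z)$ and let $\ca{D}\subseteq\End(S)$ be Demazure's algebra.  It
is generated by $S$ and the ordinary divided differences
$\delta_s=(1-s)/\alpha_s$, where $\alpha_s$ is the simple root of $s$.  It is a
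free left $S$-module on the products $\partial_w$ of the $\delta_s$ along
reduced words \cite{demazure}.  Put $S_\kk=S\otimes\kk$ and
$\ca{D}_\kk=\ca{D}\otimes\kk$.  The algebra $\ca{D}_\kk$ acts on
$H_T^*(X;\kk)$ for every $G$-space $X$.  Here $\delta_s$ acts by integration
along the fibres of $X_T\to X_{G_{\{s\}}}$ followed by pullback
\cite[\S1]{holm-sjamaar}.

In this section $A$ and $A_T$ stand for $A(G)\otimes\kk$ and
$A(T)\otimes\kk$, and all tensor products are derived.  Define
\[
F=A\otimes_{A_T}\kk,\qquad\mathbf{D}=\REnd_A(F)^{\mathrm{op}},\qquad
\mathbf{S}=\RHom_A(F,\kk).
\]
The dg algebra $\mathbf{D}$ and its module $\mathbf{S}$ are built from the root
datum.  By Theorem \ref{theorem;model}, $F$ corresponds to the $C_*(G)$-module
$C_*(G/T;\kk)$.  For every $G$-space $X$ the complex
\[
C_T^*(X;\kk)\simeq\RHom_{A_T}\bigl(\kk,C^*(X;\kk)\bigr)
\simeq\RHom_A\bigl(F,C^*(X;\kk)\bigr)
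\]
is a left $\mathbf{D}$-module, naturally in $X$.

\begin{theorem}\label{theorem;abelian}
Let $G$ and $\kk$ be arbitrary.
\begin{enumerate}
\item\label{item;demazure}
$H^*(\mathbf{D})\cong\ca{D}_\kk$ and $H^*(\mathbf{S})\cong S_\kk$.  The induced
action of $\ca{D}_\kk$ on $H_T^*(X;\kk)$ is the action by divided difference
operators.
\item\label{item;invariants}
For every $G$-space $X$ there is a natural equivalence
\[
C_G^*(X;\kk)\simeq\RHom_{\mathbf{D}}\bigl(\mathbf{S},C_T^*(X;\kk)\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\mathbf{S}\simeq\RHom_{A_T}(\kk,\kk)$, so $H^*(\mathbf{S})=S_\kk$.
The homology of $F$ is finitely generated, free and even.  By its Postnikov
tower, $F$ is therefore a finite iterated extension of even shifts of the
trivial module $\kk$.  It follows that
$H^*(\mathbf{D})=\Ext^*_{A_T}(\kk,F)$ is a free left $S_\kk$-module, that its
formation commutes with base change from $\Z$, and that evaluation at the class
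of a point identifies $\kk\otimes_{S_\kk}H^*(\mathbf{D})$ with
$H_*(G/T;\kk)$.  So for \eqref{item;demazure} we may take $\kk=\Z$.

The top homology of the sphere $G_{\{s\}}/T$ gives a map of
$C_*(G_{\{s\}})$-modules $\Z[2]\to C_*(G_{\{s\}}/T)$.  Inducing it to $G$ gives
the transfer, and hence a composite
\[
C_*(G/T)\longrightarrow C_*(G/G_{\{s\}})\longrightarrow C_*(G/T)[-2].
\]
This is an element of $H^{-2}(\mathbf{D})$ which acts on $H_T^*(X)$ as
$\delta_s$.  On $H_*(G/T)$ it sends the Schubert class of $w$ to that of $ws$
when $ws>w$.  Choose one reduced word for each element of $W$.  The
corresponding products send the class of a point to the Schubert basis, so they
form an $S$-basis of $H^*(\mathbf{D})$.  Their images in $\End(S)$ are the
$\partial_w$.  Hence $H^*(\mathbf{D})\to\End(S)$ is an isomorphism onto
$\ca{D}$, which proves \eqref{item;demazure}.

For every $A$-module $M$, adjunction gives
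\[
\RHom_{\mathbf{D}}\bigl(\mathbf{S},\RHom_A(F,M)\bigr)
\simeq\RHom_A(F\otimes_{\mathbf{D}}\mathbf{S},M).
\]
By Corollary \ref{corollary;bg}, it remains to show that the evaluation map
$F\otimes_{\mathbf{D}}\mathbf{S}\to\kk$ is an equivalence.  Let
$E=\REnd_{A_T}(\kk)^{\mathrm{op}}$.  Induction from $A_T$ to $A$ gives an
algebra map $E\to\mathbf{D}$, and $\mathbf{S}\simeq E$ as a left $E$-module.
The evaluation map
\[
\kk\otimes_E\RHom_{A_T}(\kk,N)\longrightarrow N
\]
is an equivalence for $N=\kk$.  It is therefore an equivalence for $N=F$, which
is a finite iterated extension of shifts of $\kk$.  Thus
$\kk\otimes_E\mathbf{D}\simeq F$ as right $\mathbf{D}$-modules, and evaluation
becomes the equivalence
\[
F\otimes_{\mathbf{D}}\mathbf{S}\simeq\kk\otimes_E\mathbf{S}\simeq\kk.\qedhere
\]
\end{proof}

\begin{remark}
Suppose that the torsion index is a unit in $\kk$.  Then
$\partial_{w_0}(u_0)=1$ for some $u_0\in S_\kk$, where $w_0$ is the longest
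element of $W$.  The map $u\mapsto u\,\partial_{w_0}u_0$ is a
$\ca{D}_\kk$-linear section of the map $\ca{D}_\kk\to S_\kk$ given by
evaluation at $1$.  So $S_\kk$ is projective over $\ca{D}_\kk$, and Theorem
\ref{theorem;abelian} reduces to
\[
H_G^*(X;\kk)\cong\Hom_{\ca{D}_\kk}\bigl(S_\kk,H_T^*(X;\kk)\bigr).
\]
The right side consists of the classes annihilated by all divided differences.
This is the theorem of Holm and Sjamaar.
\end{remark}

\begin{remark}
At torsion primes $\mathbf{D}$ and its modules cannot simply be replaced by
their cohomology.  The edge map from $\Ext^*_{\ca{D}}(S,S)$ to the invariants
in $S$ is always surjective.  For $G=\mathbf{Spin}(11)$ the restriction map
from $H^*(BG;\Z)$ to these invariants is not surjective
\cite{feshbach,holm-sjamaar}.  The information missing from Demazure's algebra
is supplied, through $A$, by the multiplicative divided differences of the dual
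root datum.
\end{remark}

\end{document}
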